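\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\Gr}{\mathrm{Gr}}

\begin{document}

\title{Cross-Ratios and Multiple Polylogarithm Motives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Q.~Wang's theorem that a convergent iterated
integral of the forms $dt/(t-a_i)$ along a simple path is the period
of a framed Hodge--Tate structure $H^n(\Mb_{0,n+3}-A,B-B\cap A)$,
which is a mixed Tate motive when the $a_i$ are algebraic. The proof
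involves no sequence of blowups and does not determine the components
of $A$. One identity in cross-ratios shows that the domain of
integration avoids $A$. The Tate property holds because
$\Mb_{0,n+3}-A$ is stratified by complements of hyperplane
arrangements.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Multiple Polylogarithms}
Goncharov's multiple polylogarithms are the series
\[
Li_{n_1,\dots,n_m}(x_1,\dots,x_m)=\sum_{0<k_1<\dots<k_m}
\frac{x_1^{k_1}\cdots x_m^{k_m}}{k_1^{n_1}\cdots k_m^{n_m}} .
\]
They include the classical polylogarithms and the multiple
$\zeta$-values, and they belong in turn to the following class of
integrals. Let $\vec a=(a_1,\dots,a_n)\in\C^n$, with $n\geq1$,
$a_1\neq0$ and $a_n\neq1$. Let $\gamma:[0,1]\to\C$ be a piecewise
smooth simple path from $0$ to $1$ such that $\gamma((0,1))$ contains
no $a_i$. With $\omega_i=dt/(t-a_i)$ and
$\Delta=\{0<u_1<\dots<u_n<1\}$, consider the convergent iterated
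integral
\begin{equation}\label{int}
I_\gamma(\vec a)=\int_\gamma\omega_1\circ\dots\circ\omega_n
=\int_\Delta\ \prod_{i=1}^n\frac{\gamma'(u_i)\,du_i}{\gamma(u_i)-a_i}.
\end{equation}
Up to the sign $(-1)^m$, the series above is the case in which
$\vec a$ consists of $m$ blocks $((x_j\cdots x_m)^{-1},0,\dots,0)$ of
lengths $n_j$; see \cite[\S1]{Gon2}.

\subsection{Moduli Spaces}
Give $S=\{0,s_1,\dots,s_n,1,\infty\}$ the cyclic order in which it is
written. Let $X=\Mb_{0,S}$ be the moduli space of stable $S$-labeled
curves of genus $0$. The positions $t_i$ of the points $s_i$ identify
the locus of smooth curves with
\[
M=\mathcal M_{0,S}=\{(t_1,\dots,t_n)\in\mathbb A^n :
t_i\neq0,1,\ \ t_i\neq t_j\text{ for }i\neq j\}.
\]
In particular $\Delta\subset M(\R)$. Let $K$ be the closure of
$\Delta$ in $X(\R)$, and let $B=B_n$ be the Zariski closure of its
boundary. Let $A=A_S(\vec a)$ be the divisor of poles on $X$ of the
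form
\[
\Omega=\Omega_S(\vec a)=\frac{dt_1}{t_1-a_1}\wedge\dots\wedge
\frac{dt_n}{t_n-a_n},
\]
and put $U=X-A$. Varieties are taken over a field $k\subset\C$
containing the $a_i$, and cohomology is that of the complex points,
with rational coefficients.

\subsection{Main results}
Goncharov and Manin \cite{GM} introduced these divisors to construct
the motives of multiple $\zeta$-values, and they outlined an extension
to arbitrary $\vec a$. Wang \cite{Wang} carried out that extension.
His proof is the only detailed one we know in this generality. It runs
several inductions through Keel's description of $X$ as an iterated
blowup, in order to list the components of $A$, to show that they
cross normally, and to show that their intersections are smooth with
pure Tate motives. We prove his theorem, for the same $A$ and $B$,
without any of these three steps.

In section 2, we recall the standard facts on $X$ and $K$, and use
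$\gamma$ to define a map $\Gamma:K\to X(\C)$. It multiplies each
cross-ratio by a function without zeros.

In section 3, we show that $A$ cuts the strata of $X$ along
hyperplanes. We then rewrite $\Omega$ in cross-ratios, so that it
visibly has no pole on $\Gamma(K)$.

In section 4, we deduce the main theorem of \cite{Wang}:

\begin{theorem}[Wang]\label{main}
For $\vec a$ and $\gamma$ as in \eqref{int}, the relative cohomology
\[
H=H^n(\Mb_{0,S}-A_S(\vec a),\,B_n-B_n\cap A_S(\vec a))=H^n(U,B\cap U)
\]
is a Hodge--Tate structure, and the natural maps
\begin{equation}\label{isos}
\Gr^W_{2n}H\longrightarrow\Gr^W_{2n}H^n(U),\qquad
\Gr^W_0H^n(X,B)\longrightarrow\Gr^W_0H
\end{equation}
are isomorphisms. The form $\Omega_S(\vec a)$ and a relative $n$-cycle
$\Delta_B(\gamma)$ give two canonical nonzero frames
\[
[\Omega_S(\vec a)]\in\Gr^W_{2n}H^n(U),\qquad
[\Delta_B(\gamma)]\in(\Gr^W_0H^n(X,B))^\vee ,
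\]
and the corresponding period of $H$ is $I_\gamma(\vec a)$.

If $k$ is a number field, then $H$ with these frames is the Hodge
realization of a framed mixed Tate motive over $k$, defined by the
same pair of varieties.
\end{theorem}

In section 5, we illustrate the argument with the dilogarithm.

\begin{remark}
The work closest to ours in method is Brown's \cite[\S\S2, 7]{Br}. For
$a_i\in\{0,1\}$ he finds $A$ without blowups, by computing the orders
of forms along all boundary divisors in terms of cross-ratios. The
ratios in our identity \eqref{key} are among his dihedral coordinates.
Dupont and Fres\'an \cite{DF} use the ratios $t_i/t_{i+1}$ to avoid
blowups for the classical polylogarithm. Proposition~\ref{gamma}
adapts to $X$ the familiar extension of an embedding to compactified
configuration spaces \cite{BT,Si}. The arguments of section 4 with
Gysin sequences and weights are standard (see \cite{De,Du}), and the
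passage to motives follows \cite[\S4]{GM}. For other constructions of
motives of iterated integrals, see \cite{Gon2,Te,DG}.
\end{remark}

\section{Geometry of the moduli space $\Mb_{0,S}$ and the cycle
$\Delta_B(\gamma)$}

We need three classical facts. None of them involves $\vec a$ or
$\gamma$.

\smallskip
\noindent\textbf{(M1)} (\cite{Kn}; see \cite[\S2.2]{GM}.)
$X$ is smooth and projective, and $X-M$ is a simple normal crossing
divisor. It has one component $D_{T|T'}$ for each partition of $S$
into two parts of size at least $2$, consisting of the curves in which
a node separates $T$ from $T'$. Nonempty intersections of components
are irreducible. The curves with a given dual tree $\tau$ form a
stratum $M_\tau\cong\prod_v\mathcal M_{0,E(v)}$, where $v$ runs over
the vertices of $\tau$ and $E(v)$ is the set of nodes and marked
points on the component $v$.

\smallskip
\noindent\textbf{(M2)} (\cite{GHP}.)
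For distinct $i,j,l,m\in S$, the cross-ratio
\[
c_{ijlm}=\frac{(z_i-z_j)(z_l-z_m)}{(z_i-z_m)(z_l-z_j)}
\]
of the four marked points extends to a morphism $X\to\PP^1$. It
vanishes exactly on the curves in which a node separates $\{i,j\}$
from $\{l,m\}$. Together the cross-ratios give a closed embedding
$X\hookrightarrow(\PP^1)^N$. Note that $t_i$, $t_i/t_j$ and
$(t_i-1)/(t_j-1)$ are cross-ratios.

\smallskip
\noindent\textbf{(M3)} (\cite[Proposition~2.1]{GM}, \cite[\S2]{Br}.)
$K$ is a smooth submanifold with corners of $X(\R)$, and is a Stasheff
polytope with interior $\Delta$. The components $D_1,\dots,D_r$ of $B$
are the $D_{T|T'}$ for which $T$ is an interval in the cyclic order.
The facets of $K$ are the sets $K\cap D_j$, and a family of the $D_j$
has a common point if and only if the corresponding facets do.

\smallskip
For $J\subset\{1,\dots,r\}$ we write
\[
X_J=\bigcap_{j\in J}D_j,\qquad U_J=U\cap X_J,\qquad K_J=K\cap X_J,
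\]
with $X_\emptyset=X$. Each $K_J$ is a face of a polytope, so it is
empty or contractible.

We begin with a routine reduction. A simple path in the plane is a
uniform limit of smooth embeddings with the same endpoints:
approximate it by a simple polygonal path \cite[\S6]{Mo} and round the
corners.

\begin{lemma}\label{smooth}
If a smooth embedding $\tilde\gamma$ from $0$ to $1$ is uniformly
close enough to $\gamma$, then $\tilde\gamma((0,1))$ contains no
$a_i$, and $I_{\tilde\gamma}(\vec a)=I_\gamma(\vec a)$.
\end{lemma}

\begin{proof}
The first claim holds by injectivity if $a_i\in\{0,1\}$, and by
closeness otherwise. Take open discs $V_0,V_1$ centered at $0,1$ which
contain no $a_i$ away from their centers. After inserting two short
back-and-forth segments in $\tilde\gamma$, we can cut both paths at
the same two points so that the first pieces lie in $V_0$, the last
pieces lie in $V_1$, and the middle pieces are homotopic in
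$\C-\{a_1,\dots,a_n\}$. Iterated integrals of holomorphic forms on a
curve are homotopy invariant. By the formula for a composite path
\cite{Ch}, it remains to compare the integrals of
$\omega_1\circ\dots\circ\omega_j$ on the first pieces and of
$\omega_j\circ\dots\circ\omega_n$ on the last pieces.

Put $f_0=1$ and $f_j(z)=\int_0^zf_{j-1}\omega_j$. Inductively, the
integrand is holomorphic on all of $V_0$, because $a_1\neq0$ and
$f_{j-1}(0)=0$ for $j>1$. So both first pieces give the value of $f_j$
at their common endpoint. For the last pieces, reverse the paths and
use $a_n\neq1$.
\end{proof}

Replacing $\gamma$ by $\tilde\gamma$ if necessary, we assume from now
on that \emph{$\gamma$ is a smooth embedding}. This does not affect
the frames either; see Remark~\ref{corners}. Let
$\gamma^n:\Delta\to M(\C)$ be the map which applies $\gamma$ to each
coordinate.

\begin{proposition}\label{gamma}
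The map $\gamma^n$ extends to a smooth map $\Gamma:K\to X(\C)$. For
each cross-ratio $c$ there is a smooth function $h_c:K\to\C^*$ such
that
\begin{equation}\label{unit}
c\circ\Gamma=h_c\cdot c\quad\text{on }K.
\end{equation}
Moreover $\Gamma(K_J)\subset X_J$ for all $J$.
\end{proposition}

\begin{proof}
We have $\gamma(u)-\gamma(v)=(u-v)g(u,v)$, where
\[
g(u,v)=\int_0^1\gamma'(v+s(u-v))\,ds .
\]
The function $g$ is smooth on $[0,1]^2$, and has no zero because
$\gamma$ is an embedding. Put $t_0=0$ and $t_{n+1}=1$; these values
are fixed by $\gamma$. Up to sign, a cross-ratio $c$ is a product of
factors $(t_i-t_j)^{\pm1}$. Hence $c\circ\gamma^n=h_c\cdot c$ on
$\Delta$, where $h_c$ is the product of the corresponding factors
$g(t_i,t_j)^{\pm1}$. Each $t_i$ is a smooth map $K\to[0,1]$, so $h_c$
is smooth and nonzero on all of $K$. Since $\C^*$ acts on $\PP^1$, the
products $h_c\cdot c$ define a smooth map $\Gamma:K\to(\PP^1)^N$. It
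sends the dense subset $\Delta$ into the closed submanifold $X(\C)$,
and therefore sends $K$ there.

By \eqref{unit}, the same cross-ratios vanish at $p$ and at
$\Gamma(p)$. This gives the last claim, because $D_{T|T'}$ is the
common zero set of the $c_{ijlm}$ with $i,j\in T$ and $l,m\in T'$.
Indeed, by (M2) their vanishing means that $T$ and $T'$ span disjoint
subtrees of the dual tree, that is, that an edge separates $T$ from
$T'$.
\end{proof}

\begin{definition}
Orient $K$ by $dt_1\wedge\dots\wedge dt_n$ on $\Delta$. The cycle
$\Delta_B(\gamma)$ is the image under $\Gamma$ of the fundamental
cycle of $(K,\partial K)$.
\end{definition}

Its boundary lies in $B$, and its support is the closure of
$\gamma^n(\Delta)$, as in \cite{Wang}.

\section{The divisor $A_S(\vec a)$ and the meromorphic form
$\Omega_S(\vec a)$}

\subsection{The divisor $A_S(\vec a)$}
By an \emph{arrangement complement} we mean an affine space minus
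finitely many affine hyperplanes, all defined over $k$.

\begin{proposition}\label{strata}
For every stratum $M_\tau$ of $X$, the variety $M_\tau-A$ is empty or
an arrangement complement.
\end{proposition}

\begin{proof}
On each component of a curve of type $\tau$, place three special
points at $0,1,\infty$ and take the positions of the others as
coordinates. This presents $M_\tau$ as an arrangement complement.
There is a unique component from which the labels $0,1,\infty$ are
reached through three different special points. On it, choose these
three points, in this order. Then $t_i$ is the position of the special
point of this component through which $s_i$ is reached. So \emph{on
$M_\tau$ each $t_i$ is either a coordinate or one of the constants
$0,1,\infty$}.

For $a_i\neq0,1$ consider the divisor $Z_i=t_i^{-1}(a_i)\subset X$. We
have just seen that $Z_i\cap M_\tau$ is empty or is cut out by a
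hyperplane. In particular $Z_i$ contains no component of $X-M$, so it
is the closure of $Z_i\cap M$. On $M$, the poles of $\Omega$ are
exactly the sets $Z_i\cap M$. Hence $A$ is the union of the $Z_i$ and
of some components of $X-M$. If one of the latter meets $M_\tau$, it
contains $M_\tau$. Otherwise $M_\tau-A=M_\tau-\bigcup Z_i$, which is
an arrangement complement.
\end{proof}

\subsection{The form $\Omega_S(\vec a)$}

\begin{theorem}\label{avoid}
The form $\Omega$ is regular at every point of $\Gamma(K)$. In other
words, $\Gamma(K)\subset U$.
\end{theorem}

\begin{proof}
Let $p\in K$, $q=\Gamma(p)$ and $u_i=t_i(p)$. Then
$0\leq u_1\leq\dots\leq u_n\leq1$ and $t_i(q)=\gamma(u_i)$. Since
$\gamma((0,1))$ contains no $a_i$, the denominator $t_i-a_i$ vanishes
at $q$ only for $i$ in $P=P_0\cup P_1$, where
\[
P_0=\{i:u_i=a_i=0\},\qquad P_1=\{i:u_i=a_i=1\}.
\]
We absorb each of these denominators into a neighboring variable. For
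$1\leq j\leq n$ put
\[
y_j=\begin{cases}
t_j/t_{j+1}&\text{if }j+1\in P_0,\\
(t_j-1)/(t_{j-1}-1)&\text{if }j-1\in P_1,\\
t_j&\text{otherwise.}
\end{cases}
\]
The first case forces $u_j=0$ and the second forces $u_j=1$, so they
do not overlap. List the indices with $u_j=0$ in decreasing order, and
then the others in increasing order. Each $y_j$ depends only on $t_j$
and on variables listed earlier, so the Jacobian matrix
$(\partial y_j/\partial t_l)$ is triangular. Its determinant is
$\prod_{i\in P}(t_i-a_i)^{-1}$. Here every $i\in P$ does occur,
because the hypotheses $a_1\neq0$ and $a_n\neq1$ give $1\notin P_0$
and $n\notin P_1$. Therefore
\begin{equation}\label{key}
\Omega=\frac{dy_1\wedge\dots\wedge dy_n}{\prod_{i\notin P}(t_i-a_i)} .
\end{equation}
Each $y_j$ is a cross-ratio with values in $(0,1)$ on $\Delta$. It is
thus finite at $p$, and by \eqref{unit} it is finite at $q$. Being a
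morphism to $\PP^1$, it is a regular function near $q$. The
denominator of \eqref{key} is regular and nonzero at $q$, so $\Omega$
is regular at $q$.
\end{proof}

\section{Multiple polylogarithm motives}

We first fix the terminology and recall the general theory that we
use.

\begin{definition}
A mixed Hodge structure $V$ is \emph{Hodge--Tate} if its weight graded
pieces are sums of Tate structures $\Q(-j)$. An \emph{$n$-framing} of
$V$ is a pair of nonzero morphisms $v:\Q(-n)\to\Gr^W_{2n}V$ and
$f:\Gr^W_0V\to\Q(0)$. Framings of mixed Tate motives are defined in
the same way.
\end{definition}

Hodge--Tate structures are stable under subquotients and extensions,
and for them the map $F^n\cap W_{2n}V_\C\to\Gr^W_{2n}V_\C$ is
bijective. We regard $v$ as a vector of $\Gr^W_{2n}V_\C$ such that
$(2\pi i)^{-n}v$ is rational. If $v'$ is its lift to
$F^n\cap W_{2n}V_\C$, and $f'$ is a rational functional on $V$ which
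induces $f$, then $f'(v')$ is the corresponding \emph{period}.

Let $Y$ be a smooth variety of dimension $n$, let $D\subset Y$ be a
simple normal crossing divisor, possibly empty, and let $Y_J$ be the
intersections of its components, with $Y_\emptyset=Y$. Deligne's
theory \cite[II, \S3.2; III, \S8]{De} gives the following.

\smallskip
\noindent\textbf{(H1)} The Mayer--Vietoris spectral sequence
\[
E_1^{p,q}=\bigoplus_{|J|=p}H^q(Y_J)\ \Longrightarrow\ H^{p+q}(Y,D)
\]
is a spectral sequence of mixed Hodge structures, and the weights of
$H^q(Y_J)$ lie between $q$ and $2q$.

\smallskip
\noindent\textbf{(H2)} We have $F^{n+1}H^n(Y,D)_\C=0$. Taking de Rham
classes identifies $F^nH^n(Y,D)_\C$ with the space of logarithmic
$n$-forms on $Y$. These are the regular $n$-forms with at most simple
poles along the boundary of a normal crossing compactification of $Y$.

\smallskip
Let $DMT(k)$ be the triangulated subcategory generated by the $\Q(j)$
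in Voevodsky's category of motives over $k$ with rational
coefficients. We call a smooth variety \emph{mixed Tate} if its motive
lies in $DMT(k)$ and its cohomology groups are Hodge--Tate.

\begin{lemma}\label{tate}
Arrangement complements are mixed Tate, and so are the varieties
$U_J$.
\end{lemma}

\begin{proof}
Let $Z$ be a smooth closed mixed Tate subvariety of a smooth variety
$Y$. By the Gysin triangle \cite[Proposition~3.5.4]{Vo} and the Gysin
sequence of mixed Hodge structures, $Y$ is mixed Tate if and only if
$Y-Z$ is.

Affine spaces are mixed Tate. Removing one more hyperplane from an
arrangement complement removes either nothing or an arrangement
complement of smaller dimension. The first claim follows by induction
on the dimension and on the number of hyperplanes.

The variety $U_J$ is smooth by (M1). It is a disjoint union of pieces
$M_\tau-A$, which are mixed Tate by Proposition~\ref{strata}. Remove
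them one at a time, in order of increasing dimension. Each is closed
in what remains, and in the end nothing remains. So $U_J$ is mixed
Tate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By (M1), $B\cap U$ is a simple normal crossing divisor in $U$. So $H$
is Hodge--Tate, by (H1) and Lemma~\ref{tate}.

\smallskip
\emph{The frame of weight $2n$.} Near a general point of a divisor
$\{z=0\}$ on a smooth compactification of $U$, each factor
$d\log(t_i-a_i)$ of $\Omega$ is an integer multiple of $dz/z$ plus a
regular form. Thus $\Omega$ is logarithmic, and by (H2) it gives a
nonzero class $[\Omega]\in F^nH_\C$. Consider the restriction maps
\[
H\longrightarrow H^n(U)\longrightarrow H^n(M-A).
\]
By (H2), on $F^n$ the first is bijective and the second is injective.
All three structures are Hodge--Tate with $F^{n+1}=0$, so in each of
them $F^n$ maps isomorphically onto $\Gr^W_{2n}\otimes\C$. Hence
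\[
\Gr^W_{2n}H\xrightarrow{\ \sim\ }\Gr^W_{2n}H^n(U)
\hookrightarrow\Gr^W_{2n}H^n(M-A).
\]
The functions $t_i-a_i$ are invertible on $M-A$, so there
$(2\pi i)^{-n}[\Omega]$ is a product of integral classes. Its image in
$\Gr^W_{2n}H_\C$ is therefore rational, and it is nonzero. This gives
the first frame.

\smallskip
\emph{The frame of weight $0$.} By Proposition~\ref{gamma} and
Theorem~\ref{avoid}, we have maps
\[
K_J\xrightarrow{\ \Gamma\ }U_J\hookrightarrow X_J .
\]
If $X_J$ is nonempty, then so is $K_J$ by (M3), and hence so is $U_J$.
In that case all three are connected, since $K_J$ is a face and $U_J$
is Zariski open in the irreducible variety $X_J$.

The Mayer--Vietoris spectral sequence is functorial for spaces with a
finite family of closed subsets. So the spectral sequences of $(X,B)$,
$(U,B\cap U)$ and $(K,\partial K)$ have the same row
$E_1^{\bullet,0}$, and hence the same term $E=E_2^{n,0}$. Their edge
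maps are the three maps out of $E$ in the sequence
\[
E\longrightarrow H^n(X,B)\longrightarrow H
\xrightarrow{\ \Gamma^*\ }H^n(K,\partial K)=\Q .
\]
For $K$ the rows $q>0$ vanish, as the faces are contractible. The
whole composite is therefore an isomorphism, and all three edge maps
are injective. For $X$ and $U$, the row $q=0$ has weight $0$ and the
other rows have positive weights, by (H1). So these two edge maps have
image $W_0=\Gr^W_0$, and
\[
\Gr^W_0H^n(X,B)\xrightarrow{\ \sim\ }\Gr^W_0H\xrightarrow{\ \sim\ }\Q .
\]
The last map is evaluation on $\Delta_B(\gamma)$. This gives the
second frame. It does not depend on $\gamma$, since the identification
of the rows $E_1^{\bullet,0}$ does not.

\smallskip
\emph{The period.} The class $[\Omega]\in F^nH_\C$ lifts the first
frame, and the class of $\Delta_B(\gamma)$ in $H_n(U,B\cap U)$ lifts
the second. Their pairing is
\[
\int_K\Gamma^*\Omega=\int_\Delta(\gamma^n)^*\Omega=I_\gamma(\vec a).
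\]

\smallskip
\emph{The motive.} Let $k$ be a number field. Then $DMT(k)$ has a
$t$-structure whose heart is the category of mixed Tate motives
\cite{Le}. The Hodge realization commutes with the cohomology functors
of this $t$-structure and respects weights; see \cite[\S5]{Gon1},
\cite{Hu} and \cite[\S\S1--2]{DG}. By Lemma~\ref{tate}, the complex of
smooth varieties
\[
\cdots\longrightarrow\coprod_{|J|=2}U_J\longrightarrow
\coprod_{|J|=1}U_J\longrightarrow U,
\]
with $U$ in degree $0$ and with alternating sums of inclusions as
differentials, defines an object of $DMT(k)$. Let
$I^{\mathcal M}(\vec a)$ be the $n$-th cohomology object of its dual.
This is a mixed Tate motive over $k$ with Hodge realization $H$. Its
weight graded pieces are sums of objects $\Q(-j)$, and on such sums
the realization is fully faithful. So the two frames of $H$ come from
unique frames of $I^{\mathcal M}(\vec a)$.
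\end{proof}

\begin{remark}\label{corners}
For a path $\gamma$ which is only piecewise smooth, \cite{Wang}
defines the second frame by the cell $\gamma^n(\Delta)$ itself, while
we used a smoothing $\tilde\gamma$. The two frames agree. Indeed, any
two simple paths from $0$ to $1$ in $\C$ are joined by an isotopy
$\gamma_s$ through such paths. The map $(u,s)\mapsto\gamma_s^n(u)$
from $\Delta\times[0,1]$ to $X-B$ is proper. For if $u$ tends to the
boundary of $\Delta$, then at any limit point in $X$ some value is
repeated among $t_0,\dots,t_{n+1}$. The indices where it is taken form
an interval, and a node separates the corresponding labels from the
rest, so the limit point lies in $B$. Hence the two cells have the
same class in the Borel--Moore homology $H_n^{BM}(X-B)=H_n(X,B)$.
\end{remark}

\section{The example of the dilogarithm}

Take $n=2$ and $\vec a=(z^{-1},0)$, so that $I_\gamma(\vec a)$ is a
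value of $-Li_2(z)$. The polytope $K$ is a pentagon. Two of its sides
lie over the vertices $(0,0)$ and $(1,1)$ of the triangle $\Delta$. On
the first of these sides $P=\{2\}$. On the second $P=\{1\}$ if $z=1$.
In these two cases \eqref{key} reads
\[
\Omega=\frac{1}{t_1-z^{-1}}\;d\Big(\frac{t_1}{t_2}\Big)\wedge dt_2,
\qquad
\Omega=\frac{1}{t_2}\;dt_1\wedge d\Big(\frac{t_2-1}{t_1-1}\Big),
\]
respectively. In all other cases $P$ is empty, and the defining
formula for $\Omega$ already shows that it is regular. The full period
matrix of this motive is a separate computation, for which we refer to
\cite[\S5]{Wang} and \cite{DF}.

\end{document}
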